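\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bEnd}{\operatorname{\mathbf{End}}}
\newcommand{\bHom}{\operatorname{\mathbf{Hom}}}
\newcommand{\bF}{\mathbf F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{\sc Absolutely Indecomposable Modules\\ from a Single Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"obel and Shelah proved that a free module of rank below the first
$\omega$-Erd\H{o}s cardinal, over a commutative ring $R$, carries
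countably many submodules which admit only scalar endomorphisms, even
after forcing. Their proof rests on Shelah's absolutely rigid families
of valuated trees. We give a short proof which starts from the
definition of the Erd\H{o}s cardinal and quotes nothing else. The
module has the finite sequences of ordinals as a basis, and its
submodules are read off from one colouring without an infinite
homogeneous set. An endomorphism which is not scalar produces such a
set, by iteration from the least ordinal it moves. Fully rigid systems
and absolutely indecomposable abelian groups follow.
\end{abstract}

\section{Introduction}

Large modules with few endomorphisms are usually built from some rigid
combinatorial object. The rigidity of that object may be lost in a
generic extension of the universe, where stationary sets disappear and
cardinals collapse. A property which survives in all generic extensions
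is called \emph{absolute}. Eklof and Shelah \cite{ES} showed that
absolutely rigid families of abelian groups have size less than the
first $\omega$-Erd\H{o}s cardinal $\kappa(\omega)$. G\"obel and Shelah
\cite{GS}, repairing the existence part of \cite{ES}, showed that there
is no earlier obstruction: in every non-zero rank
$\lambda<\kappa(\omega)$ there is a free $R$-module with countably many
distinguished submodules whose endomorphism ring is absolutely $R$.
This yields absolutely indecomposable abelian groups, and it is the
basis for the realization theorems of Fuchs and G\"obel \cite{FG}.

The proof in \cite{GS} has two layers. The first is the existence of
large absolutely rigid families of valuated trees, quoted from Shelah's
work on better quasi-orders \cite{S}. The second attaches a new member
of such a family to every node of a tree of trees, encodes the result
by three doubly indexed families of submodules, and recovers a
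forbidden tree homomorphism from an unwanted endomorphism. Both
ingredients have been taken up again. Herden \cite{H} gives proofs of
both directions of Shelah's theorem on trees. Wilson \cite{W2} has a
short proof of the direction which is not needed here, that there are
no such families of size $\kappa(\omega)$. Shelah and Ulrich \cite{SU}
encode a coloured tree in a free abelian group by means of its
predecessor map.

We will show that the rigid family, the tree of trees and the tree
homomorphisms can all be omitted. Take the free module with basis $e_s$,
where $s$ runs over \emph{all} finite sequences in $\lambda$. For an
endomorphism $\varphi$ write $s\to t$ if $e_t$ occurs in $e_s\varphi$.
One linear equation shows that every extension of $s$ by an ordinal is
answered by an extension of $t$. Since all sequences are available,
each answer can be used as the next question. If we start this process
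at the least ordinal that is moved, it lists an infinite homogeneous
set for a colouring chosen to have none. The complete proof consists of
Lemma~\ref{abs}, Theorem~\ref{rigid} and Lemma~\ref{diag}.

The tools have known sources. The absoluteness of homogeneous sets, and
the passage from invariance under a shift to homogeneity, are due to
Silver \cite[\S\S1, 2]{Si}. Theorem~\ref{rigid} adapts the form of his
argument that is used for the critical sequence of an elementary
embedding, as in Wilson \cite{W1}. Labelling the finite sequences from
a structure by their types is a device of Friedman and Stanley
\cite{FS}. The two kinds of submodules we use, and the extension of
supports along the edges of a tree, come from \cite[Lemma 3.2]{GS};
compare also \cite{SU}. The contribution of this note is to run
Silver's argument directly on the support of an endomorphism, so that
no theorem on trees is needed. In Sections 4 and 5 we derive the
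applications, following the plan of \cite{GS}.

\section{Patterns of finite sequences and the first
$\omega$-Erd\H{o}s cardinal}

Let $f$ be a function from the finite subsets of $\lambda$ to
$\{0,1\}$. A set $X\subseteq\lambda$ is \emph{homogeneous} if
$f(a)=f(b)$ for all finite $a,b\subseteq X$ with $|a|=|b|$. The
cardinal $\kappa(\omega)$ is the least infinite $\lambda$ for which
every such $f$ has an infinite homogeneous set. If there is no such
cardinal, the condition $\lambda<\kappa(\omega)$ holds for all
$\lambda$ by convention.

Fix an infinite cardinal $\lambda<\kappa(\omega)$ and a colouring $f$
of its finite subsets with no infinite homogeneous set.

\begin{lemma}\label{abs}
The colouring $f$ has no infinite homogeneous set in any generic
extension.
\end{lemma}

\begin{proof}
The finite homogeneous sets contain no infinite strictly increasing
chain, because its union would be homogeneous. So they carry an ordinal
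rank function $\rho$ with $\rho(b)<\rho(a)$ whenever $a\subsetneq b$.
In an extension, an infinite homogeneous set would give an infinite
decreasing sequence of values of $\rho$.
\end{proof}

Let $T={}^{\omega>}\lambda$ be the set of finite sequences
$s=\langle s_0,\dots,s_{n-1}\rangle$ in $\lambda$. We write $\lg s=n$
for the length, $\bot$ for the empty sequence, and $s\alpha$ for $s$
followed by $\alpha$. For a set $A$ of positions put
$s[A]=\{s_i: i\in A\}$. For finite $a,b\subseteq\lambda$ and
$\gamma<\lambda$ define
\[
 a\sim_\gamma b \iff f(x\cup a)=f(x\cup b)
 \text{ for all finite } x\subseteq\gamma .
\]

\begin{definition}\label{pattern}
Sequences $s,t\in T$ have the same \emph{pattern}, written $s\equiv t$,
if they have the same length $n$ and for all $i,j<n$ and
$A,B\subseteq n$:
\begin{enumerate}
\item $s_i<s_j\iff t_i<t_j$;
\item $f(s[A])=f(t[A])$;
\item $s[A]\sim_{s_i}s[B]\iff t[A]\sim_{t_i}t[B]$.
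\end{enumerate}
\end{definition}

This is an equivalence relation with finitely many classes of each
length. It is preserved when the same positions are deleted from $s$
and $t$. Its definition refers only to $f$ and to finite sets of
ordinals, so it has the same meaning in every generic extension.

\begin{theorem}\label{rigid}
In any generic extension, let $\to$ be a relation on $T$ such that
$s\to t$ implies
\begin{itemize}
\item[\rm(a)] $s\equiv t$, and
\item[\rm(b)] for each $\alpha<\lambda$ there is $\beta<\lambda$ with
$s\alpha\to t\beta$.
\end{itemize}
Then $s\to t$ implies $s=t$.
\end{theorem}

\begin{proof}
Call an ordinal $\alpha$ \emph{moved} if $\alpha=s_i\ne t_i$ for some
pair $s\to t$ and some $i$. Suppose there is a moved ordinal. Let
$\alpha_0$ be the least one, witnessed by $s,t,i$, and put
$\alpha_1=t_i$. By (b) we can choose $\alpha_2,\alpha_3,\dots$ in turn
so that
\[
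 s\,\alpha_1\dots\alpha_n\ \to\ t\,\alpha_2\dots\alpha_{n+1}
 \qquad(n<\omega).
\]
No ordinal below $\alpha_0$ is moved, so by (b) we may append any
$\xi_1,\dots,\xi_k<\alpha_0$ to both sides. Now apply (a), and delete
all positions of $s$ and $t$ except $i$. This gives
\begin{equation}\label{shift}
 \langle\alpha_0,\dots,\alpha_n,\xi_1,\dots,\xi_k\rangle\equiv
 \langle\alpha_1,\dots,\alpha_{n+1},\xi_1,\dots,\xi_k\rangle .
\end{equation}
Taking $k=0$ and deleting initial positions, we obtain by transitivity
\begin{equation}\label{shifts}
 \langle\alpha_0,\dots,\alpha_n\rangle\equiv
 \langle\alpha_m,\dots,\alpha_{m+n}\rangle\qquad(m,n<\omega).
\end{equation}
Since $\alpha_0\neq\alpha_1$, condition (i) shows that the sequence
$\alpha=\langle\alpha_n:n<\omega\rangle$ is strictly monotone. Being a
sequence of ordinals, it is increasing.

Let $A\subseteq\omega$ be finite and write $A+m=\{j+m:j\in A\}$. By
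\eqref{shift} and (ii) we have $\alpha[A]\sim_{\alpha_0}\alpha[A+1]$.
Hence, by \eqref{shifts} and (iii),
\[
 \alpha[A+m]\sim_{\alpha_m}\alpha[A+m+1]\qquad(m<\omega).
\]
Since $\alpha_j<\alpha_m$ for $j<m$, it follows that for a finite set
$B\subseteq\omega$ the colour $f(\alpha[B])$ does not change when all
elements $\ge m$ of $B$ are raised by $1$. Every $n$-element subset of
$\omega$ arises from $\{0,\dots,n-1\}$ by finitely many such steps. So
$\{\alpha_n:n<\omega\}$ is homogeneous, contrary to Lemma~\ref{abs}.
\end{proof}

\section{The main construction}

Let $R$ be a commutative ring with $1\ne0$. Maps act on the right. An
\emph{$R_\omega$-module} $\bF=(F,F_i:i\in I)$ is an $R$-module $F$ with
submodules $F_i$ indexed by a countably infinite set $I$. It is
\emph{free} if $F$ and all $F_i$ and $F/F_i$ are free. The
homomorphisms between $R_\omega$-modules are the $R$-linear maps which
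send each distinguished submodule into the one with the same index. We
denote them by $\bHom_R$ and $\bEnd_R$.

The following is the main theorem of G\"obel and Shelah
\cite[Theorem 3.1]{GS}. Their assumption $|R|<\kappa(\omega)$ will not
be needed.

\begin{theorem}\label{main}
For every cardinal $0<\lambda<\kappa(\omega)$ there is a free
$R_\omega$-module $\bF=(F,F_i:i<\omega)$ of rank $\lambda$ with
$\bEnd_R\bF=R$ in every generic extension.
\end{theorem}

If $\lambda$ is finite, take $F=\bigoplus_{\alpha<\lambda}Re_\alpha$
with the submodules $Re_\alpha$ and $R(e_\alpha-e_0)$, and let the
remaining submodules be $0$. The former make an endomorphism diagonal,
and the latter make its diagonal entries equal.

Now let $\lambda$ be infinite, and let $C_k$ $(k<\omega)$ list the
classes of $\equiv$ without repetition. Put
\begin{equation}\label{theF}
 F=\bigoplus_{s\in T}Re_s,\qquad
 F_{2k}=\bigoplus_{s\in C_k}Re_s,\qquad
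 F_{2n+1}=\bigoplus_{\lg s=n,\ \alpha<\lambda}R(e_{s\alpha}-e_s).
\end{equation}
The displayed generators of $F_{2n+1}$, together with the $e_t$ with
$\lg t\ne n+1$, form a basis of $F$. Thus $\bF=(F,F_i:i<\omega)$ is a
free $R_\omega$-module of rank $|T|=\lambda$.

\begin{lemma}\label{diag}
In any generic extension, let $\varphi\in\bEnd_R\bF$ and write
$e_s\varphi=\sum_t r_{s,t}\,e_t$. Then $r_{s,t}=0$ for $s\ne t$, and
$r_{s\alpha,s\alpha}=r_{s,s}$ for all $s\in T$ and $\alpha<\lambda$.
\end{lemma}

\begin{proof}
Define $s\to t$ to mean $r_{s,t}\ne0$. Since $\varphi$ preserves each
$F_{2k}$, condition (a) of Theorem~\ref{rigid} holds. In particular
$r_{s,t}=0$ unless $\lg s=\lg t$.

Let $\lg s=\lg t=n$. The linear form which adds the coordinates at
$e_t$ and at all $e_{t\beta}$ $(\beta<\lambda)$ vanishes on $F_{2n+1}$.
Applying it to $(e_{s\alpha}-e_s)\varphi\in F_{2n+1}$ gives
\begin{equation}\label{sum}
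 \sum_{\beta<\lambda}r_{s\alpha,t\beta}=r_{s,t}.
\end{equation}
If the right side is non-zero, then so is some term on the left. This
is condition (b). By Theorem~\ref{rigid} we have $r_{s,t}=0$ for
$s\ne t$, and then \eqref{sum} with $t=s$ reads
$r_{s\alpha,s\alpha}=r_{s,s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{diag} and induction on $\lg s$, every
$\varphi\in\bEnd_R\bF$ satisfies $e_s\varphi=r_{\bot,\bot}\,e_s$ for
all $s\in T$. So $\varphi$ is a scalar. Conversely, scalars preserve
all submodules.
\end{proof}

\section{Extension to fully rigid systems}

One further submodule turns $\bF$ into a family. For infinite $\lambda$
abbreviate $e_{\langle\alpha\rangle}$ to $e_\alpha$. For
$U\subseteq\lambda$ let $\bF_U=(F,F_{U,i}:i\le\omega)$, where
\[
 F_{U,i}=F_i\quad(i<\omega),\qquad
 F_{U,\omega}=\bigoplus_{\alpha\in U}Re_\alpha .
\]
These are free $R_\omega$-modules. In any generic extension, a
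homomorphism $\bF_U\to\bF_V$ is an endomorphism of $\bF$, hence a
scalar $r$. It maps $F_{U,\omega}$ into $F_{V,\omega}$ exactly when
$r=0$ or $U\subseteq V$. This proves \cite[Theorem 4.1]{GS}:

\begin{theorem}\label{fully}
Let $0<\lambda<\kappa(\omega)$. The free $R_\omega$-modules $\bF_U$
$(U\subseteq\lambda)$ have rank $\lambda$, differ in only one
distinguished submodule, and satisfy
\[
 \bHom_R(\bF_U,\bF_V)=
 \begin{cases}R&\text{if }U\subseteq V,\\
 0&\text{if }U\not\subseteq V\end{cases}
\]
in every generic extension.
\end{theorem}

\section{Passing to $R$-modules}

Finally we replace the distinguished submodules by divisibility
conditions, in the usual way; see \cite[Corollary 5.1]{GS}.

\begin{corollary}\label{modules}
Let $R$ be a domain with pairwise comaximal non-zero elements $p_i$
$(i\le\omega)$ such that $\bigcap_n p_i^nR=0$ for each $i$. For every
infinite $\lambda<\kappa(\omega)$ there are torsion-free $R$-modules
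$M_U$ $(U\subseteq\lambda)$ of rank $\lambda$ such that
\[
 \Hom_R(M_U,M_V)=
 \begin{cases}R&\text{if }U\subseteq V,\\
 0&\text{if }U\not\subseteq V\end{cases}
\]
in every generic extension. In particular, taking $R=\Z$, there are
absolutely indecomposable abelian groups of every infinite cardinality
below $\kappa(\omega)$.
\end{corollary}

\begin{proof}
Let $Q$ be the quotient field of $R$. Inside $QF=Q\otimes F$ put
\[
 M_U=\sum_{i\le\omega}R[1/p_i]\,F_{U,i}.
\]
Then $F\subseteq M_U$, and $M_U\subseteq M_V$ for $U\subseteq V$. We
work in an arbitrary generic extension, and first show that
\begin{equation}\label{div}
 \bigcap_n p_i^nM_V\subseteq QF_{V,i}.
\end{equation}
Let $R_i=R[1/p_j:j\ne i]$. Products of the $p_j$ with $j\ne i$ are
invertible modulo $p_i^n$. Hence $R\cap p_i^nR_i=p_i^nR$, and so
$\bigcap_np_i^nR_i=0$. A linear form $F\to R$ which vanishes on
$F_{V,i}$ extends to $QF$ and maps $M_V$ into $R_i$. It therefore
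vanishes on the left side of \eqref{div}. Since $F/F_{V,i}$ is free,
the common kernel of these forms is $QF_{V,i}$, and \eqref{div}
follows.

Let $\varphi\in\Hom_R(M_U,M_V)$, and extend it to a $Q$-linear
endomorphism of $QF$. As $F_{U,i}\subseteq\bigcap_np_i^nM_U$, it maps
$QF_{U,i}$ into $QF_{V,i}$ by \eqref{div}. These subspaces form the
system of Theorem~\ref{fully} over the ring $Q$. So $\varphi$ is a
scalar $q\in Q$, and $q=0$ unless $U\subseteq V$.

It remains to show that $q\in R$. Choose $s\in T$ of length $2$, and
let $\bot\in C_k$ and $s\in C_l$; then $k\ne l$. The only distinguished
submodules which involve $e_\bot$ are $F_1$ and $F_{2k}$. The only ones
which involve $e_s$ are $F_3$, $F_5$ and $F_{2l}$. From
$qe_\bot,\,qe_s\in M_V$ we get $q\in R[1/a]\cap R[1/b]$, where
$a=p_1p_{2k}$ and $b=p_3p_5p_{2l}$. This intersection is $R$, because
$a$ and $b$ are comaximal.

A domain has no idempotents other than $0$ and $1$, so each $M_U$ is
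indecomposable.
\end{proof}

\begin{remark}
The corresponding statement in \cite{GS} asks for infinitely many
comaximal primes and does not display the condition
$\bigcap_np_i^nR=0$. This condition is automatic for primes of a
noetherian or factorial domain, but it cannot simply be dropped. Let
$D=\Q[[x]]$ and $R=\Z+xD$, in which the rational primes are comaximal
prime elements. Let $M$ be a torsion-free $R$-module of rank $>1$ and
put $N=DM$, so that $xN\subseteq M\subseteq N$. If $xN=N$, then $M$ is
a vector space over the quotient field. Otherwise any
$z\in N\setminus xN$ generates a pure submodule $Dz$ of $N$, which is a
summand because $D$ is a complete discrete valuation ring. The
projection onto $Dz$, multiplied by $x$, is then an endomorphism of $M$
of rank one. In both cases $\End_RM\ne R$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ES} P. Eklof and S. Shelah, Absolutely rigid systems and
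absolutely indecomposable groups, in: Abelian Groups and Modules,
Trends in Math., Birkh\"auser (1999), 257--268.

\bibitem{FS} H. Friedman and L. Stanley, A Borel reducibility theory
for classes of countable structures, J. Symbolic Logic {\bf 54} (1989),
894--914.

\bibitem{FG} L. Fuchs and R. G\"obel, Modules with absolute
endomorphism rings, Israel J. Math. {\bf 167} (2008), 91--109.

\bibitem{GS} R. G\"obel and S. Shelah, Absolutely indecomposable
modules, Proc. Amer. Math. Soc. {\bf 135} (2007), 1641--1649;
arXiv:0711.3011.

\bibitem{H} D. Herden, Upper cardinal bounds for absolute structures,
in: Groups and Model Theory, Contemp. Math. {\bf 576}, Amer. Math. Soc.
(2012). Cited here as described in \cite{W2}.

\bibitem{S} S. Shelah, Better quasi-orders for uncountable cardinals,
Israel J. Math. {\bf 42} (1982), 177--226.

\bibitem{SU} S. Shelah and D. Ulrich, Torsion-free abelian groups are
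consistently $a\Delta^1_2$-complete, arXiv:1804.08152.

\bibitem{Si} J. H. Silver, A large cardinal in the constructible
universe, Fund. Math. {\bf 69} (1970), 93--100.

\bibitem{W1} T. M. Wilson, Weakly remarkable cardinals, Erd\H{o}s
cardinals, and the generic Vop\v{e}nka principle, arXiv:1807.02207.

\bibitem{W2} T. M. Wilson, A game-theoretic proof of Shelah's theorem
on labeled trees, arXiv:1908.02442.

\end{thebibliography}
\end{document}
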